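\documentclass[3p,preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\lce}{\mathsf{lce}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{Internal Shortest Period Queries in Constant Time and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $T$ be a string of length $n$ over an integer alphabet of size $\sigma\le n^{\cO(1)}$. We show how to return the shortest period of any fragment of $T$ in constant worst-case time. More generally, we return in constant time the longest suffix of one fragment that is a prefix of another. The data structure occupies $\cO(n/\log_\sigma n)$ words and is constructed deterministically in $\cO(n/\log_\sigma n)$ time. The best previous query time in near-linear space was $\cO(\log n)$.
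\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An \emph{internal query} is an instance of a string problem whose input consists of fragments of a preprocessed text $T[1\dd n]$. A fragment is given by its two endpoints, so a query can take far less time than reading its input. Such queries mostly serve as subroutines of other algorithms. The goal is therefore constant query time after a preprocessing that costs no more than reading $T$. This is $\cO(n)$ time, or $\cO(n/\log_\sigma n)$ time when $T$ is over an alphabet of size $\sigma$ and is packed into machine words.

Constant query time in linear space is known for longest common extensions~\cite{LV,KK}, for pattern matching between fragments of comparable length~\cite{KRRW}, and for minimal suffixes and rotations~\cite{Koc}. Badkobeh, Charalampopoulos, Kosolobov, and Pissis~\cite{BCKP} obtained it for shortest absent words. In their problem there are $\cO(\log n)$ candidate lengths, and each can be tested in constant time. They avoid searching through the candidates by storing, for each position, a fusion tree of the thresholds at which the outcomes of the tests change.

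The same difficulty arises for the \emph{shortest period} of a fragment, or equivalently its \emph{longest border}, which is the quantity behind the Knuth--Morris--Pratt algorithm~\cite{KMP}. Kociumaka, Radoszewski, Rytter, and Wale\'n introduced period queries in 2012 and answered them in $\cO(\log n)$ time with $\cO(n\log n)$ space~\cite{KRRW12}. They later reduced the space and the construction time to $\cO(n)$, and then to $\cO(n/\log_\sigma n)$~\cite{KRRW}. Their structure finds the borders with lengths in a range $[d,2d)$ in constant time, and a query tries the $\cO(\log n)$ ranges in turn. This is worst-case optimal for listing \emph{all} periods, because of the size of the output. The shortest period, however, fits in one word. It can be found in constant time when it is at most half the length of the fragment~\cite{KRRW,Runs}. For general fragments, to our knowledge, no $o(\log n)$ bound was known even with $n\log^{\cO(1)}n$ space. Unlike for absent words, the tests are not monotone in the length, so even binary search does not apply.

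We settle the complexity of this query. Our main theorem concerns the more general problem of overlapping two fragments.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $T\in[0,\sigma)^n$, with $2\le\sigma\le n^{\cO(1)}$, be given in packed form. A data structure of size $\cO(n/\log_\sigma n)$ can be constructed deterministically in $\cO(n/\log_\sigma n)$ time that, for any two fragments $X$ and $Y$ of $T$, returns in $\cO(1)$ time the length of the longest suffix of $Y$ that is a prefix of $X$. In particular, it returns the longest proper border and the shortest period of any fragment in $\cO(1)$ time.
\end{restatable}

The answers to these queries determine $T$ up to a renaming of the letters, so all three bounds are optimal. As a consequence, all periods of a fragment can be listed in output-sensitive time (Corollary~\ref{cor:all}). We have not tried to optimize the constants, which are large.

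\paragraph*{Our Techniques}
A query asks for the longest \emph{overlap}, below a given length bound, that starts at a position $i$ and also ends at a position $j$. This overview ignores highly periodic overlaps.

\emph{First step:} The positions $j$ that have a given overlap with $i$ form an interval in a suitable order, so a query is an interval stabbing problem. As in~\cite{BCKP}, we would like to solve it with a fusion tree stored at $i$, but there are far too many intervals. We assign to every $j$ a short \emph{hint} that does not depend on $i$, such that for every $i$ only $\cO(\log^2n)$ intervals are compatible with any one hint. With $K^{\cO(1)}$ space for a position $i$, this finds the overlaps of length at most $K$. A second application finds the overlaps, of any length, that have at most $K$ occurrences in $T$.

\emph{Second step:} We can afford this space at only a few positions. Few positions suffice for overlaps that are much more frequent than they are long, since we can sample the suffix array. They also suffice for overlaps that are much longer than they are frequent, since we can slide $i$ to the left. As a prefix of $T[i\dd n]$ grows, its length increases and its frequency decreases, so the two cross only once, say near the value $\ell$. What remains is a single range of lengths $[\ell,\ell^{\cO(1)}]$.

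\emph{Third step:} We reduce overlaps of length $\Omega(\tau)$ to overlap queries on a string of length $\cO(n/\tau)$. A constant number of these reductions handles the remaining range. Altogether we build three structures for each of $\cO(\log\log n)$ values of $\ell$. Their sizes sum to $\cO(n)$, and a query consults only one value of $\ell$. One more reduction gives the bounds for packed strings.

\paragraph*{Other Related Work}
Two restricted forms of our query have been studied separately. Loukides et al.~\cite{LPTZ} find the longest suffix--prefix overlap of two out of $k$ dictionary strings in $\cO(\log\log k)$ time and linear space. Theorem~\ref{thm:main}, applied to the concatenated dictionary, improves this to $\cO(1)$. When the overlap must be a prefix of the whole text, Gawrychowski, Manea, and Richardsen~\cite{GMR} achieve constant time, even if the other string is a prefix followed by a fragment. They improve on the border tree of Gu, Farach, and Beigel~\cite{GFB}. Periods are also tied to absent words: by a result of Guibas and Odlyzko~\cite{GO}, the periods of a word determine from how many strings of each length it is absent.

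Several ingredients come from earlier work. Separating highly periodic strings and shortening a text through a synchronizing set follow~\cite{KK,KRRW}. The logarithmic depth of border chains goes back to~\cite{KMP,GFB}, and the tree decomposition in Section~\ref{sec:red} is that of~\cite{AHR}. Sliding a query to one of a few special positions is in the spirit of the weighted ancestor structure of~\cite{BKPR}. The analysis of the hints resembles that of random tree codes~\cite{Sch}.

\paragraph*{Paper Organization}
Section~\ref{sec:prel} fixes notation and lists the known results that we use, and Section~\ref{sec:comb} collects combinatorial facts. Sections~\ref{sec:stab} and~\ref{sec:chosen} carry out the first step. Section~\ref{sec:red} gives the reduction needed for the third step. Section~\ref{sec:linear} carries out the second step and assembles a linear-space solution, and Section~\ref{sec:packed} proves Theorem~\ref{thm:main}. Section~\ref{sec:open} lists open problems.

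\section{Preliminaries}\label{sec:prel}

We use the word RAM with words of $\Theta(\log n)$ bits and count space in words. Logarithms without a subscript are binary, and intervals consist of integers. All algorithms are deterministic. The size of each data structure is bounded by its construction time, so we usually state only the latter.

Throughout, $S$ denotes $T$ or an auxiliary string of length at most $n$. The \emph{fragment} $S[a\dd b]$ is an occurrence of the string $S[a]\cdots S[b]$ at position $a$. We write $\occ(X)$ for the number of occurrences of $X$ in $T$. An integer $p\in[1,|X|]$ is a \emph{period} of $X$ if $X[t]=X[t+p]$ for all $t\in[1,|X|-p]$, and $\per(X)$ is the shortest period. A \emph{border} of $X$ is a string, possibly empty, that is both a prefix and a suffix of $X$. It is \emph{proper} if it is shorter than $X$. Thus $p$ is a period exactly when $X$ has a proper border of length $|X|-p$.

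An integer $L\ge0$ is an \emph{overlap} of the pair $(i,j)$ in $S$ if the fragments $S[i\dd i+L-1]$ and $S[j-L+1\dd j]$ exist and are equal. We also call this common string an overlap. We allow $i=|S|+1$ and $j=0$, and $0$ is always an overlap.

\vspace{2mm}
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Internal Longest Overlap}\\
\textbf{Input:} A string $S$.\\
\textbf{Output:} For a query $(i,j,m)$ with $m\ge0$, the largest overlap $\ov(i,j,m)$ of $(i,j)$ that is at most $m$.
\end{minipage}}
\vspace{2mm}

For fragments $X$ starting at $i$ and $Y$ ending at $j$, Theorem~\ref{thm:main} asks for $\ov(i,j,\min\{|X|,|Y|\})$. Moreover, $\per(T[a\dd b])=b-a+1-\ov(a,b,b-a)$.

\begin{example}
In $T=\texttt{abaababaabaab}$, the overlaps of $(3,9)$ are $0,1,2,7$. Hence $\ov(3,9,6)=2$, and the shortest period of $T[3\dd 9]=\texttt{aababaa}$ is $5$.
\end{example}

A data structure \emph{covers} a class of overlaps if, for every query $(i,j,m)$, it returns in $\cO(1)$ time an overlap $L'\le m$ of $(i,j)$ such that $L'\ge L$ for every overlap $L\le m$ of $(i,j)$ in the class. We cover a union of $\cO(1)$ classes by taking the largest of their answers.

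An \emph{LCE query} returns the length $\lce(i,i')$ of the longest common prefix of the suffixes starting at $i$ and $i'$, or the symmetric value for two prefixes. A \emph{2-period query} decides whether a fragment $X$ has $\per(X)\le|X|/2$ and, if so, returns $\per(X)$.

\begin{theorem}[\cite{KK,KRRW}]\label{thm:lce}
A packed string in $[0,\sigma)^n$ can be preprocessed in $\cO(n/\log_\sigma n)$ time so that LCE queries and 2-period queries take $\cO(1)$ time.
\end{theorem}

Suffix trees are built with an end marker appended. The suffixes that start with a string $X$ form an interval of the suffix array, which can be read off the locus of $X$ in the suffix tree.

\begin{theorem}[\cite{Far,GLN,BKPR}]\label{thm:wa}
The suffix tree of a string over a polynomially bounded integer alphabet can be constructed and preprocessed in linear time so that the locus of any fragment is found in $\cO(1)$ time.
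\end{theorem}

We call $S$ \emph{indexed} if $S$ and its reversal are equipped with the structures of Theorems~\ref{thm:lce} and~\ref{thm:wa}, and with their suffix arrays and inverse suffix arrays. Indexing takes $\cO(|S|)$ time.

\begin{theorem}[Fusion trees~\cite{FW,PT}]\label{thm:fusion}
A set of $\log^{\cO(1)}n$ word-size integers can be sorted and preprocessed in time linear in its size so that the predecessor of any integer, and its rank, are found in $\cO(1)$ time.
\end{theorem}

\begin{theorem}[Bit vectors with rank~\cite{BGKS}]\label{thm:rank}
A set $P\subseteq[1,n+1]$ can be sorted and preprocessed in $\cO(|P|+n/\log n)$ time so that the predecessor of any integer, and its rank, are found in $\cO(1)$ time.
\end{theorem}

\begin{definition}[Synchronizing Set~\cite{KK}]
Let $1\le\tau\le|S|/2$. A set $H\subseteq[1,|S|-2\tau+1]$ is \emph{$\tau$-synchronizing} if the following hold. \emph{Consistency:} whether $t\in H$ depends only on the string $S[t\dd t+2\tau-1]$. \emph{Density:} for $t\le|S|-3\tau+2$, we have $H\cap[t,t+\tau)=\emptyset$ if and only if $\per(S[t\dd t+3\tau-2])\le\tau/3$.
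\end{definition}

We call the fragments $S[t\dd t+2\tau-1]$ with $t\in H$ \emph{anchors}. Every fragment $X$ with $|X|\ge3\tau-1$ and $\per(X)>\tau/3$ contains an anchor~\cite[Fact~3.3]{KK}.

\begin{theorem}[\cite{KRRW} for (a), \cite{KK} for (b)]\label{thm:sync}
(a) After $\cO(|S|)$-time preprocessing, for any given $\tau$, a $\tau$-synchronizing set of size less than $70|S|/\tau$ can be constructed in $\cO(|S|/\tau)$ time.
(b) If $T$ is packed and $1\le\tau\le\frac17\log_\sigma n$, then in $\cO(n/\tau)$ time we can construct a $\tau$-synchronizing set of $T$ of size $\cO(n/\tau)$ and sort the suffixes starting at its elements.
\end{theorem}

\section{Combinatorial Insights}\label{sec:comb}

The next fact is standard. Parts (b) and (c) follow from the periodicity lemma of Fine and Wilf~\cite{FineWilf}.

\begin{fact}\label{fct:per}
Let $p=\per(X)$. (a) Distinct occurrences of $X$ start at least $p$ positions apart. (b) Every period $q$ of $X$ with $p+q\le|X|$ is a multiple of $p$. (c) Every fragment of $X$ of length at least $2p$ has shortest period $p$.
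\end{fact}

A nonempty string $X$ is \emph{plain} if $\per(X)>|X|/3$. The \emph{base} of a plain string is the string itself. If $p=\per(X)\le|X|/3$, the base of $X$ is the prefix whose length lies in $[2p,3p)$ and is congruent to $|X|$ modulo $p$. This prefix is a border of $X$, and it is plain by Fact~\ref{fct:per}(c). So the base of a nonempty overlap is a plain overlap of the same pair.

\begin{lemma}\label{lem:ext}
Given an overlap $L'\le m$ of $(i,j)$, we can compute with $\cO(1)$ LCE and 2-period queries an overlap $L^*\in[L',m]$ such that $L^*\ge L$ for every overlap $L\le m$ whose base has length at most $L'$. Hence a structure that covers the plain overlaps of length at most $K$ yields $\ov(i,j,m)$ in $\cO(1)$ time for all $m\le K$.
\end{lemma}
\begin{proof}
Let $X'$ be the overlap of length $L'$. If $L'=0$ or $\per(X')>L'/2$, return $L'$. Otherwise let $p=\per(X')$. Two LCE queries give the lengths $\alpha$ and $\beta$ of the longest fragments with period $p$ that start at $i$ and that end at $j$, respectively. Return the largest $L^*\le\min\{\alpha,\beta,m\}$ with $L^*\equiv L'\pmod p$. The two fragments of length $L^*$ have period $p$, and both contain $X'$ at an offset divisible by $p$. So they are equal.

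Now let $X$ be an overlap of length $L\in(L',m]$ whose base has length at most $L'$. Then $X$ is not plain and $L'\ge2\per(X)$. By Fact~\ref{fct:per}(c), the second case applies with $p=\per(X)$. Since $X'$ is a border of $X$, the number $L-L'$ is a period of $X$, and $p$ divides it by Fact~\ref{fct:per}(b). As $L\le\min\{\alpha,\beta,m\}$, we get $L\le L^*$.
\end{proof}

\begin{lemma}\label{lem:count}
A plain substring $Z$ of $T$ contains at most $3\occ(Y)/\occ(Z)$ occurrences of a nonempty string $Y$.
\end{lemma}
\begin{proof}
Take every third occurrence of $Z$ in $T$, starting with the first. These are at least $\occ(Z)/3$ occurrences, and they are disjoint by Fact~\ref{fct:per}(a). Each contains the same number of occurrences of $Y$.
\end{proof}

A substring of $T$ of length at least $2$ is \emph{branching} if deleting its first letter or deleting its last letter increases its number of occurrences.

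\begin{lemma}\label{lem:branch}
There are at most $4n$ branching strings. They can be listed with their suffix array intervals, grouped by length, in $\cO(n)$ time.
\end{lemma}
\begin{proof}
If $0<\occ(Zx)<\occ(Z)$ for a letter $x$, then $Z$ is an explicit node of the suffix tree, and $x$ is the first letter of one of its outgoing edges. The converse also holds. The tree has at most $2n$ edges. Deleting the first letter is symmetric.
\end{proof}

The \emph{context} of a proper border of length $g$ of a string $W$ is the pair of letters $(W[|W|-g],\,W[g+1])$. These are the letter before its occurrence as a suffix and the letter after its occurrence as a prefix.

\begin{lemma}\label{lem:ctx}
Ordered by length, the proper borders of $W$ form at most $2\log|W|+3$ maximal groups of consecutive borders with equal contexts.
\end{lemma}
\begin{proof}
Let $Y$ be the longest proper border with length in $[2^t,2^{t+1})$, and let $p=\per(Y)$. For any other length $g$ of a proper border in this range, $q=|Y|-g<|Y|/2$ is a period of $Y$, so $p$ divides $q$. The context of that border is $(Y[q],Y[|Y|-q+1])=(Y[p],Y[|Y|-p+1])$, which does not depend on $g$. So each range contributes at most two groups, and the empty border contributes one.
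\end{proof}

\section{\boldmath Interval Stabbing with $\cO(1)$ Query Time}\label{sec:stab}

Consider $f\le n$ families (multisets) of intervals in $[1,n]$. Every interval has a word-size integer \emph{value} and a \emph{height} in $[0,d]$, where $1\le d=\cO(\log n)$. A \emph{stabbing query} consists of a family, a point $y$, and a bound. It asks for the largest value not exceeding the bound among the intervals of that family that contain $y$, if there is one. We call the families \emph{graded} if, for all heights $h$ and $k$:
\begin{enumerate}
\item[(G1)] each family has at most $15\cdot2^h$ intervals of height $h$;
\item[(G2)] an interval of height $k$, from any family, meets at most $15\cdot2^{\max\{0,h-k\}}$ intervals of height $h$ of each family.
\end{enumerate}
Note that (G2) relates different families. This is what allows a single hint per point to serve all of them. We now build a structure for graded families.

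\paragraph*{Cells}
For $k\in[0,d]$, let $U_k$ be the union of all intervals of height at least $k$, over all families. We partition $U_k$ greedily into \emph{$k$-pieces}. Let $y$ be its leftmost point not yet in a piece, and let $e$ be the largest right endpoint of an interval of height at least $k$ that contains $y$. The next piece is $[y,e]$. Every $k$-piece thus lies within an interval of height at least $k$. Conversely, an interval of height at least $k$ meets at most two $k$-pieces: if it extends past the first piece that it meets, then the next piece reaches its right endpoint.

A \emph{$k$-cell} is a nonempty intersection of a $0$-piece, a $1$-piece, \ldots, and a $k$-piece. We regard $[1,n]$ as the only $(-1)$-cell. The $k$-cells are intervals that partition $U_k$, and each lies in one $(k-1)$-cell. So the cells form a tree.

For a family $\cF$ and a height $h$, an $h$-cell is \emph{active} if it meets an interval of $\cF$ of height $h$.

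\begin{lemma}\label{lem:active}
For $-1\le k\le h$, a $k$-cell meets at most $15\cdot2^{h-k}$ intervals of $\cF$ of height $h$, and it contains at most $15\cdot4^{h-k}$ active $h$-cells.
\end{lemma}
\begin{proof}
The first claim follows from (G1) if $k=-1$. Otherwise it follows from (G2), since the cell lies within an interval of height at least $k$. The part of a height-$h$ interval inside the cell is cut at most once by the pieces of each of the levels $k+1,\ldots,h$. It therefore meets at most $h-k+1\le2^{h-k}$ of the $h$-cells.
\end{proof}

\paragraph*{Labels}
Every cell of level $0,\ldots,d$ receives a label from $[1,R]$, where $R=180$. The \emph{signature} of an $h$-cell is the sequence of labels of the cells of levels $0,\ldots,h$ that contain it.

\begin{lemma}\label{lem:labels}
For some $M=\cO(\log n)$, we can compute in $f2^{\cO(d)}+\cO(n/\log n)$ time a labeling in which, for every $\cF$ and $h$, at most $M$ active $h$-cells have the same signature.
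\end{lemma}
\begin{proof}
First choose the labels independently and uniformly at random. Fix $\cF$ and $h$. Call a set of $M+1$ active $h$-cells \emph{bad} if their signatures are all equal.

List any $M+1$ active $h$-cells from left to right as $C_0,\ldots,C_M$. For $r\ge1$, let $h-t_r$ be the level of the lowest common ancestor of $C_{r-1}$ and $C_r$, so that $t_r\in[1,h+1]$. Cells are intervals, so the $t_r$ cells that contain $C_r$ below this ancestor contain none of $C_0,\ldots,C_{r-1}$. Their labels are independent of the earlier signatures. Hence the set is bad with probability $\prod_{r=1}^M R^{-t_r}$.

By Lemma~\ref{lem:active}, there are at most $15\cdot4^{h+1}$ choices for $C_0$. Given $C_{r-1}$ and $t_r$, there are at most $15\cdot4^{t_r}$ choices for $C_r$. The expected number of bad sets, summed over all $\cF$ and $h$, is thus at most
\[
f(d+1)\cdot15\cdot4^{d+1}\Big(\sum_{t\ge1}15\,(4/R)^t\Big)^M=f(d+1)\cdot15\cdot4^{d+1}\,(15/44)^M .
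\]
This is less than $1$ for some $M=\cO(\log n)$.

We now find a labeling deterministically. The interval boundaries split $[1,n]$ into $\cO(f2^d)$ \emph{segments}, which we sort by Theorem~\ref{thm:rank}. Every cell is a union of segments, and one scan per level computes the pieces and the cells. We then apply the method of conditional expectations. We fix the labels one by one, never increasing the conditional expectation of the number of bad sets. At the end this number is less than $1$, so it is zero.

It remains to evaluate the expectation. For fixed $\cF$ and $h$, the active cells and their labeled ancestors form a forest with $2^{\cO(d)}$ nodes. Fix also a signature $\eta$. Let $q_C\in\{0,1/R,1\}$ be the current probability that a node $C$ has the label prescribed by $\eta$. Define polynomials bottom-up by $\phi_C(x)=1-q_C+q_C\psi_C(x)$, where $\psi_C(x)=1+x$ if $C$ is a leaf, and otherwise $\psi_C$ is the product of $\phi_{C'}$ over the children $C'$ of $C$. The product of $\phi_C$ over the roots equals $\mathbb{E}[(1+x)^\nu]$, where $\nu$ is the number of active cells with signature $\eta$. Its coefficient of $x^{M+1}$ is the expected number of bad sets with that signature.

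All coefficients become integers of $2^{\cO(d)}$ bits after scaling by a fixed power of $R$, and there are $2^{\cO(d)}$ signatures. So a forest is evaluated exactly in $2^{\cO(d)}$ time. To choose the label of a cell, we evaluate only the forests that contain it, once for each of the $R$ options. Each of the $f(d+1)$ forests is thus evaluated $2^{\cO(d)}$ times.
\end{proof}

\paragraph*{Hints and Queries}
The \emph{hint} of a point is the signature of the deepest cell that contains it, padded with ones to length $d+1$. It is constant on each segment, so Theorem~\ref{thm:rank} lets us retrieve it in $\cO(1)$ time.

For each family $\cF$ and each $\eta\in[1,R]^{d+1}$ we store a list. An interval of $\cF$ of height $h$ is in the list if it meets an $h$-cell whose signature is a prefix of $\eta$. Since such an interval lies in $U_h$, the list includes every interval of $\cF$ that contains a point with hint $\eta$. For each $h$, at most $M$ active cells qualify, and each meets at most $15$ intervals of $\cF$ of height $h$ by Lemma~\ref{lem:active}. So the list has at most $15M(d+1)=\cO(\log^2n)$ intervals.

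We store the boundaries of these intervals in a fusion tree. For every range between consecutive boundaries, a second fusion tree stores the values of the listed intervals that contain the range. A list also has only $\cO(2^d)$ intervals by (G1), so this takes $2^{\cO(d)}$ time per family. A query retrieves the hint of $y$, selects the list, and searches two fusion trees. This proves the following.

\begin{proposition}\label{prop:stab}
Any $f$ graded families can be preprocessed in $f2^{\cO(d)}+\cO(n/\log n)$ time so that stabbing queries take $\cO(1)$ time.
\end{proposition}

\section{\boldmath $K^{\cO(1)}$ Space per Position and $\cO(1)$ Query Time}\label{sec:chosen}

In this section the start $i$ of a query belongs to a given set $P$ of positions, while $j$ is arbitrary. Let $2\le K\le n^{\cO(1)}$ and $d=\lfloor\log K\rfloor$. We apply Proposition~\ref{prop:stab} twice, each time with one family for every $i\in P$. When a stabbing query finds nothing, we return the overlap $0$.

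\paragraph*{Short Overlaps}
Let $S$ be indexed. We represent a position $j$ by the lexicographic rank of the reversal of $S[1\dd j]$. The positions at which a string $X$ ends then form an interval $I_X$, which Theorem~\ref{thm:wa} provides in $\cO(1)$ time. The family of $i$ has one interval for each plain string $X$ of length at most $K$ that starts at $i$. This interval is $I_X$, with height $\lfloor\log|X|\rfloor$ and value $|X|$. A stabbing query with the rank of $j$ and the bound $m$ returns the longest plain overlap of length at most $\min\{m,K\}$.

Condition (G1) is immediate. For (G2), let $I_Z$ have height $k$, and consider the strings $X$ of height $h$ in the family of $i$ such that $I_X$ meets $I_Z$. One of $X$ and $Z$ is a suffix of the other.
\begin{itemize}
\item Each $X$ that has $Z$ as a suffix gives a different occurrence of $Z$ ending in a fixed window of $2^h$ positions. Since $\per(Z)>2^k/3$, there are at most $3\cdot2^{h-k}+1$ of them.
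\item Among the strings $X$ that are suffixes of $Z$, the shorter of any two is a border of the longer, which is plain. So their lengths differ by more than $2^h/3$, and there are at most $3$ of them.
\end{itemize}
The families are therefore graded, and we get the first of our two structures.

\begin{proposition}\label{prop:short}
For an indexed string $S$, we can construct in $|P|K^{\cO(1)}+\cO(n/\log n)$ time a structure that covers, for queries with $i\in P$, the plain overlaps of length at most $K$.
\end{proposition}

\paragraph*{Rare Overlaps}
Let $T$ be indexed. This time the points are the text positions themselves. The \emph{class} of a substring $X$ is $\lfloor\log\occ(X)\rfloor$. Fix $i\in P$ and $h\in[0,d]$, and let $Y$ be the shortest plain prefix of $T[i\dd n]$ of class $h$. If there is none, the family of $i$ has no intervals of height $h$. Otherwise, for each position $u$ at which $Y$ occurs, let $X_u$ be the longest plain prefix of $T[i\dd n]$ of class $h$ that occurs at $u$. We add to the family the interval
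\[
[\,u+|Y|-1,\ u+|X_u|-1\,]\qquad\text{with height $h$ and value $-u$.}
\]
If $j$ lies in this interval, then $T[u\dd j]$ is a prefix of $X_u$, so $j-u+1$ is an overlap of $(i,j)$. Every plain overlap of class at most $d$ arises in this way. Hence a stabbing query with the point $j$ and the bound $m-j-1$ covers all plain overlaps with at most $K$ occurrences.

\begin{lemma}
These families are graded.
\end{lemma}
\begin{proof}
Condition (G1) holds because $\occ(Y)<2^{h+1}$. For (G2), note that an interval of height $k$ lies within an occurrence $T[z_1\dd z_2]$ of a plain string $Z$ of class $k$. If it meets the height-$h$ interval for $u$, then $u+|Y|-1\le z_2$ and $u+|X_u|-1\ge z_1$. There are three kinds of such positions $u$.
\begin{itemize}
\item If $u\ge z_1$, the occurrence of $Y$ at $u$ lies within $T[z_1\dd z_2]$. By Lemma~\ref{lem:count}, there are fewer than $6\cdot2^{h-k}$ such $u$.
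\item If $u<z_1\le u+|Y|-1$, the occurrence contains position $z_1$. Since $Y$ is plain, there are at most $3$ such $u$.
\item In the remaining cases the occurrence ends before $z_1$. Let $u_0$ be the smallest such $u$. The occurrence of $X_{u_0}$ at $u_0$ reaches $z_1$, so it contains all these occurrences of $Y$. The string $X_{u_0}$ is plain and has the same class as $Y$. By Lemma~\ref{lem:count}, there are fewer than $6$ such $u$.
\end{itemize}
The total is less than $6\cdot2^{h-k}+9\le15\cdot2^{\max\{0,h-k\}}$.
\end{proof}

Let us construct the family of $i$ in $K^{\cO(1)}$ time. The prefixes of class $h$ form a range of lengths. For all $h\le d$, these ranges are determined by LCE queries between $i$ and the $2K$ suffixes on either side of it in the suffix array.

It remains to round a length up or down to the nearest length of a plain prefix. Suppose that a prefix is not plain. A 2-period query detects this and gives its shortest period $p$. An LCE query gives the length $\alpha$ of the longest prefix with period $p$. No prefix with length in $[3p,\alpha]$ is plain, while the prefix of length $3p-1$ is plain by Fact~\ref{fct:per}(c). The prefix of length $\alpha+1$, if it exists, is also plain. Indeed, a period $q\le(\alpha+1)/3$ would satisfy $p+q\le\alpha$ and so be a multiple of $p$, and then the period $p$ would extend to the last letter.

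Thus we find $Y$ in $\cO(1)$ time and read its occurrences from the suffix array. For each of them, one LCE query and one rounding give $X_u$. This completes the second structure.

\begin{proposition}\label{prop:rare}
If $T$ is indexed, we can construct in $|P|K^{\cO(1)}+\cO(n/\log n)$ time a structure that covers, for queries with $i\in P$, the plain overlaps with at most $K$ occurrences in $T$.
\end{proposition}

From now on, $c\ge1$ is an integer constant such that both propositions take $\cO(|P|K^c+n/\log n)$ time.

\section{Reduction to a Shorter String}\label{sec:red}

Let $S$ support LCE queries in $\cO(1)$ time, and let $s_1<\dots<s_z$ be a $\tau$-synchronizing set of $S$. We call this set \emph{ranked} if we know the lexicographic order of the suffixes starting at the positions $s_t$, and that of the reversed prefixes ending at the positions $s_t+2\tau-1$. Assume that it is ranked.

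For $t\in[1,z-1]$, the \emph{block} $B_t$ is the string $S[s_t\dd s_{t+1}+2\tau-1]$. By consistency, equal fragments contain anchors at the same offsets. In particular, if $B_t$ occurs at $s_u$, then $u<z$ and $B_u=B_t$. So equal blocks are consecutive in the order of the suffixes, and $\cO(z)$ LCE queries suffice to name the blocks by integers in $[1,z]$. Let $S'$ be the string of the names of $B_1,\ldots,B_{z-1}$. We identify a block with its name.

Suppose that $\ov$ can be computed on $S'$ in $\cO(1)$ time for all length bounds up to $K$. We will cover the overlaps in $S$ that contain an anchor and have length at most $K$. They include all plain overlaps with length in $[3\tau,K]$.

\paragraph*{Translating a Query}
Consider a query $(i,j,m)$, where we may assume that $m\le K$. Let $a$ be the smallest index with $s_a\ge i$, and let $b$ be the largest index with $s_b+2\tau-1\le j$. We find both by Theorem~\ref{thm:rank}, and return $0$ if either does not exist. Put
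\[
U=S[i\dd s_a+2\tau-1],\qquad V=S[s_b\dd j],\qquad L_g=s_{a+g}-i+|V|.
\]

\begin{lemma}\label{lem:translate}
The overlaps of $(i,j)$ that contain an anchor are exactly the numbers $L_g$ for which $g\ge0$ is an overlap of $(a,b-1)$ in $S'$ and
\[
\text{(1) $U$ has an occurrence ending at $s_{b-g}+2\tau-1$,}\qquad\text{(2) $V$ occurs at $s_{a+g}$.}
\]
\end{lemma}
\begin{proof}
Suppose that an overlap contains $g+1$ anchors. They start at $s_a,\ldots,s_{a+g}$ in its occurrence at $i$, and at $s_{b-g},\ldots,s_b$ in its occurrence ending at $j$. Their offsets in the two occurrences agree, which gives the length $L_g$ and all the conditions. Conversely, suppose that the conditions hold. Then both fragments of length $L_g$ consist of $U,B_a,\ldots,B_{a+g-1},V$, with consecutive parts sharing $2\tau$ letters. So they are equal.
\end{proof}

One predecessor query finds the largest $g'\ge0$ with $L_{g'}\le m$. If there is none, we return $0$. Since $g'\le m\le K$, we can compute $G=\ov(a,b-1,g')$ in $S'$. We test (1) and (2) for $G$ by LCE queries, and return $L_G$ if both hold. If one fails and $G=0$, we return $0$. In the remaining case let
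\[
W=S'[a\dd a+G-1]=S'[b-G\dd b-1].
\]

The fragment $V$ contains only one anchor. So, for $t<z$, it occurs at $s_t$ if and only if it is a prefix of $B_t$. A symmetric statement holds for $U$. We draw two conclusions.

First, the overlaps $g<G$ of $(a,b-1)$ are the lengths of the proper borders of $W$. Such a $g$ satisfies (1) and (2) exactly when the context $(B,B')$ of the border \emph{matches}, meaning that $U$ is a suffix of $B$ and $V$ is a prefix of $B'$. We thus need the longest proper border of $W$ with a matching context. If there is none, we return $0$.

Second, there are only $\cO(z)$ possibilities for $W$. Suppose that (2) fails. Since $V$ occurs at $s_b$ but not at $s_{a+G}$, the two occurrences of $W$ are followed by different letters of $S'$, where the end marker counts as a letter. So $W$ is an internal node of the suffix tree of $S'$. If (1) fails, the same holds for the reversals of $W$ and $S'$. We describe the structure for the first case. The second case uses a symmetric copy.

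\paragraph*{A Shallow Tree of Borders}
We index $S'$ and take the internal nodes of its suffix tree that have string length at most $K$, including the empty string. This set is closed under taking suffixes, and hence borders. We arrange it in a new tree, in which the parent of a nonempty string is its longest proper border. Each parent is found by one overlap query on $S'$ and one locus query. We \emph{tag} each nonempty string with the context of its longest proper border.

Every ancestor of $W$ is both a prefix and a suffix of $W$. So the tags on the path from $W$ to the root are the contexts of the proper borders of $W$, from the longest to the shortest. We seek the first node on this path whose tag matches.

Now redirect every non-root node to its nearest proper ancestor that is the root or has a different tag. Each node remembers the length of its longest proper border. The first matching node on any path is unchanged, and by Lemma~\ref{lem:ctx} the depth is now $\cO(\log n)$.

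Call a node \emph{large} if it has at least $\log n$ descendants. We form a \emph{cluster} from the root path of every lowest large node, and from every maximal subtree without large nodes. There are $\cO(z/\log n)$ lowest large nodes. So each cluster has $\cO(\log n)$ nodes, and the total size of the clusters is $\cO(z)$. Every root path lies in the union of at most two clusters. We number the nodes of each cluster by increasing string length. Every node stores its two clusters and, for each, a bit mask of its non-root ancestors in that cluster, itself included.

\paragraph*{Searching a Cluster}
It remains to compute in $\cO(1)$ time the mask of the nodes of a cluster whose tags $(B,B')$ match. We treat the condition that $V$ is a prefix of $B'$. The condition on $U$ is symmetric.

For each tag, fix a position $s_t$ with $B_t=B'$. The condition then reads $\lce(s_t,s_b)\ge|V|$. We sort the nodes by the ranks of these suffixes, so the nodes that satisfy it form a contiguous range. A fusion tree of the ranks locates the suffix at $s_b$ in this order, and we test its two neighbors by LCE queries. If neither passes, the range is empty. Otherwise the range is the maximal stretch around a passing neighbor in which all adjacent suffixes have LCE at least $|V|$.

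A second fusion tree stores the LCE values of adjacent suffixes. With each value we store the mask of the adjacent pairs whose LCE is at most that value. A search for $|V|-1$, followed by a most and a least significant bit computation, gives the two ends of the range. For each prefix of the sorted order we also store the mask of its nodes. The difference of two such masks is the mask of the range.

Each mask takes $\cO(1)$ words, so by Theorem~\ref{thm:fusion} all this is built in time linear in the size of the cluster. To answer the query, we intersect the masks for $U$, for $V$, and for the ancestors of $W$, and take the highest set bit. We do so in both clusters of $W$ and keep the longer string. We summarize the reduction as follows.

\begin{proposition}\label{prop:red}
Let $S$ support LCE queries in $\cO(1)$ time. From a ranked $\tau$-synchronizing set of $S$ of size $z$, we can construct in $\cO(z+1)$ time a string $S'$ of length at most $z$ over $[1,z]$ with the following property. For any $K$, given a structure that computes $\ov$ on $S'$ in $\cO(1)$ time for all $m\le K$, we can construct in $\cO(z+n/\log n)$ additional time a structure that covers the plain overlaps in $S$ with length in $[3\tau,K]$.
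\end{proposition}

\section{\boldmath $\cO(n)$ Space and $\cO(1)$ Query Time}\label{sec:linear}

We first spend $\cO(n)$ time to index $T$ and to run the preprocessing of Theorem~\ref{thm:sync}(a) and Lemma~\ref{lem:branch}. The next three lemmas do not count this time. Their parameters are integers between $2$ and $n^{\cO(1)}$.

\begin{lemma}[Short and Frequent Overlaps]\label{lem:freq}
The plain overlaps with length at most $\ell$ and at least $F$ occurrences can be covered after $\cO(n\ell^c/F+n/\log n)$ time.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:short} with $K=\ell$ to the set $P$ of suffixes whose ranks are multiples of $F$. Given $(i,j,m)$, round the rank of suffix $i$ down and up to a multiple of $F$. This gives at most two positions $i'\in P$. For each of them ask the query $(i',j,\min\{m,\lce(i,i')\})$. Its answer is also an overlap of $(i,j)$, and we return the largest answer. A prefix of $T[i\dd n]$ with at least $F$ occurrences has a suffix array interval of size at least $F$. So it occurs at one of the positions $i'$.
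\end{proof}

\begin{lemma}[Long and Rare Overlaps]\label{lem:long}
Let $3\Lambda\le n$. The plain overlaps of length at least $3\Lambda$ whose length-$\Lambda$ prefix has at most $F$ occurrences can be covered after $\cO(nF^{c+1}/\Lambda+\Lambda+n/\log n)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:branch}, for some $\lambda\in[\Lambda,2\Lambda)$ there are at most $4n/\Lambda$ branching strings of length $\lambda+1$. We find such a $\lambda$ in $\cO(\Lambda)$ time. Let $P$ consist of position $1$ and all positions $t+1$ such that $T[t\dd t+\lambda]$ is branching and has at most $F$ occurrences. Then $|P|=\cO(nF/\Lambda)$, and we read $P$ from the suffix array within this time. We apply Proposition~\ref{prop:rare} to $P$ with $K=F$.

Given $(i,j,m)$, let $a$ be the largest element of $P$ with $a\le i$. We ask the query $(a,j,m+i-a)$ and apply Lemma~\ref{lem:ext} to its answer, obtaining an overlap $L^*$ of $(a,j)$. We return $\max\{0,L^*-(i-a)\}$. This is an overlap of $(i,j)$, and it is at most $m$.

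Let $X=T[i\dd e]$ be an overlap as in the statement, with $|X|\le m$. We first show that it extends to the left as far as $a$. Let $D_t$ be the set of shifts $\delta$ such that $T[t\dd t+\lambda-1]$ occurs at $t+\delta$. Since $\lambda\ge\Lambda$, we have $|D_i|\le F$. Suppose that $a\le t<i$ and $|D_{t+1}|\le F$. Then $T[t\dd t+\lambda]$ has at most $F$ occurrences, and it is not branching because $t+1\notin P$. So every occurrence of its length-$\lambda$ prefix or suffix extends to an occurrence of the whole string, and $D_t=D_{t+1}$. By induction, $D_t=D_i$ for all $t\in[a,i]$. As $j-e\in D_i$, the string $X^+=T[a\dd e]$ is an overlap of $(a,j)$.

Next we show that the base of $X^+$ has length at least $\lambda$. This is clear if $X^+$ is plain. Otherwise, since $X$ is plain, the base has length at least $2\per(X^+)\ge2\per(X)>2\Lambda$. So the base is a plain overlap of $(a,j)$ with at most $|D_a|\le F$ occurrences, and the answer from Proposition~\ref{prop:rare} is at least its length. Lemma~\ref{lem:ext} then gives $L^*\ge|X^+|=|X|+i-a$.
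\end{proof}

\begin{lemma}[Overlaps of Medium Length]\label{lem:mid}
Let $C\ge1$ be an integer constant and let $3\le\ell\le n$. The plain overlaps with length in $[\ell,\ell^C]$ can be covered after $\cO(n/\sqrt\ell+n/\log n)$ time.
\end{lemma}
\begin{proof}
Put $K=\ell^C$. We take an $\lfloor\ell/3\rfloor$-synchronizing set of $T$ from Theorem~\ref{thm:sync}(a), and rank it using the inverse suffix arrays and Theorem~\ref{thm:rank}. Proposition~\ref{prop:red} gives a string $S_1$ of length $\cO(n/\ell)$. It suffices to compute $\ov$ on $S_1$ for $m\le K$.

Let $\tau=\lfloor\ell^{1/(2c)}\rfloor$ and $u=2c^2C+1$. For $t=1,\ldots,u-1$, we index $S_t$ and obtain $S_{t+1}$ in the same way from a $\tau$-synchronizing set of $S_t$. We also index $S_u$. Each step multiplies the length by at most $70/\tau$, and $u$ is a constant, so $|S_u|=\cO(n/(\ell K^c))$. Apply Proposition~\ref{prop:short} to all positions of $S_u$ with the length bound $K$. This takes $\cO(n/\ell+n/\log n)$ time, and with Lemma~\ref{lem:ext} it computes $\ov$ on $S_u$ for $m\le K$.

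Now we go back through $t=u-1,\ldots,1$. Proposition~\ref{prop:short}, applied to all positions of $S_t$, covers the plain overlaps of length at most $3\tau$. It takes $\cO((n/\ell)\tau^c+n/\log n)=\cO(n/\sqrt\ell+n/\log n)$ time. Proposition~\ref{prop:red} covers those with length in $[3\tau,K]$. By Lemma~\ref{lem:ext}, we can then compute $\ov$ on $S_t$ for $m\le K$.

If some $S_t$ is shorter than $2\tau$, we end the sequence there, since Proposition~\ref{prop:short} with the bound $3\tau$ already covers all its plain overlaps. A query passes through at most $u=\cO(1)$ strings.
\end{proof}

We now combine the three lemmas. We may assume that $n\ge4$. For $r\ge0$, let
\[
\ell_r=4^{2^r},\qquad F_r=\ell_r^{\,c+1},\qquad \Lambda_r=F_{r+1}^{\,c+2}.
\]
Since $\ell_{r+1}=\ell_r^2$, we have $3\Lambda_r\le\ell_r^C$ for the constant $C=2(c+1)(c+2)+1$. For each of the $\cO(\log\log n)$ \emph{scales} $r$ with $\ell_r\le n$, we build
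\begin{enumerate}
\item the structure of Lemma~\ref{lem:freq} with $\ell=\ell_r$ and $F=F_r$;
\item the structure of Lemma~\ref{lem:mid} with $\ell=\ell_r$;
\item the structure of Lemma~\ref{lem:long} with $\Lambda=\Lambda_r$ and $F=F_{r+1}$, provided that $3\Lambda_r\le n$.
\end{enumerate}
Scale $r$ takes $\cO(n/\sqrt{\ell_r}+n/\log n)$ time, plus $\cO(\Lambda_r)$ if the third structure is built. Both $\ell_r$ and $\Lambda_r$ grow doubly exponentially, so the total is $\cO(n)$.

Call a string \emph{$r$-frequent} if it has length $\ell_r$ and at least $F_r$ occurrences. If an $(r+1)$-frequent string starts at $i$, then so does an $r$-frequent one. Let $r(i)$ be the largest $r\ge1$ for which an $r$-frequent string starts at $i$, or $0$ if there is none.

We precompute all values $r(i)$. The suffix array interval of an $r$-frequent string contains a multiple of $F_r$. So $\cO(n/F_r)$ locus queries find all these intervals, which are disjoint. Now $r(i)$ is the number of intervals, over all $r\ge1$, that contain the rank of suffix $i$. One scan of the suffix array computes these numbers in $\cO(n)$ time.

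To answer a query $(i,j,m)$ with $i\le n$, we test the lengths up to $\ell_0=4$ directly and ask the structures of the single scale $r=r(i)$. We claim that this covers every plain overlap $X$.
\begin{itemize}
\item Suppose that $|X|\le\ell_r$. If $r=0$, this length was tested directly. Otherwise $X$ is a prefix of an $r$-frequent string, so $\occ(X)\ge F_r$ and the first structure covers $X$.
\item If $\ell_r\le|X|\le3\Lambda_r$, the second structure covers $X$.
\item Suppose that $|X|\ge3\Lambda_r$. The prefix of $X$ of length $\ell_{r+1}\le\Lambda_r$ is not $(r+1)$-frequent. So the prefix of length $\Lambda_r$ has fewer than $F_{r+1}$ occurrences, and the third structure covers $X$.
\end{itemize}
Lemma~\ref{lem:ext} turns the largest of the answers into $\ov(i,j,m)$. We have thus solved the problem in linear space.

\begin{proposition}\label{prop:linear}
A string of length $n$ over a polynomially bounded integer alphabet can be preprocessed in $\cO(n)$ time so that $\ov(i,j,m)$ is computed in $\cO(1)$ time for every query.
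\end{proposition}

\section{\boldmath $\cO(n/\log_\sigma n)$ Space and $\cO(1)$ Query Time}\label{sec:packed}

The reduction of Section~\ref{sec:red} does not need $S$ to be indexed, so it applies to a packed text. Let $\tau=\lfloor\log n/(7\lceil\log\sigma\rceil)\rfloor$. If $\tau=0$, then $\log_\sigma n=\cO(1)$ and Proposition~\ref{prop:linear} suffices. Otherwise $\tau=\Theta(\log_\sigma n)$.

We build the structures of Theorem~\ref{thm:lce} and a $\tau$-synchronizing set from Theorem~\ref{thm:sync}(b), which also sorts the corresponding suffixes. The mirror images of the anchors form a $\tau$-synchronizing set of the reversal of $T$, and this reversal is computed by table lookups in $\cO(n/\tau)$ time. The sorting algorithm works for any given $\tau$-synchronizing set of size $\cO(n/\tau)$~\cite[Theorem~4.3]{KK}, so it also sorts the reversed prefixes in $\cO(n/\tau)$ time. The set is now ranked.

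Proposition~\ref{prop:red} gives a string of length $\cO(n/\tau)$, to which we apply Proposition~\ref{prop:linear}. Taking $K=n$, we cover all plain overlaps of length at least $3\tau$ after $\cO(n/\tau)$ time in total.

For the shorter overlaps, we tabulate the longest suffix--prefix overlap of every pair of strings of equal length at most $3\tau$. Since $2^{6\tau\lceil\log\sigma\rceil}\le n^{6/7}$, this takes $n^{6/7}\log^{\cO(1)}n$ time. A query looks up the two fragments of length $\min\{m,3\tau,n-i+1,j\}$ that start at $i$ and end at $j$. All plain overlaps are now covered, and Lemma~\ref{lem:ext} completes the proof of our main theorem.

\mainthm*

\begin{corollary}\label{cor:all}
Let $p_1<\dots<p_t$ be the periods of a fragment, let $p_0=0$, and let $k$ be the number of distinct differences $p_u-p_{u-1}$. The structure of Theorem~\ref{thm:main} reports all periods, as at most $2k$ arithmetic progressions, in $\cO(k)$ time.
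\end{corollary}
\begin{proof}
We list the border lengths in decreasing order, starting from the whole fragment. Let $L>0$ be the current length. One query gives the shortest period $p$ of this border, and the next border has length $L-p$. If $L<2p$, we report $L-p$ and continue from there. Otherwise, by Fact~\ref{fct:per}(c), the next lengths are $L-p,L-2p,\ldots,p+(L\bmod p)$. We report them together and continue from the last one. The value of $p$ never increases, and it stays the same for at most two steps.
\end{proof}

\section{Open Problems}\label{sec:open}

Our structure finds the longest border of a fragment. Can the \emph{number} of its borders also be computed in constant time and linear space? The same question can be asked about the shortest cover of a fragment~\cite{Cover}, which is the shortest border whose occurrences span the whole fragment. Finally, we have not addressed the two questions on absent words raised in~\cite{BCKP}: linear-time construction, and absence with respect to the alphabet of the queried fragment. It would be interesting to know whether trading length against frequency helps there as well.

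\end{document}
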